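\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\Scal}{S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short construction of positive clusters]{A short construction of positive clusters for the Lin--Ni equation in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Thizy and V\'etois~\cite{ThiVet} on clustering positive solutions of $\Delta_gu+\eps u=u^{2^*-1}$ on closed manifolds of dimension $n=4,5$. One argument covers both dimensions, and it only requires the leading term of one derivative of the energy. It also shows that the minimum of the scalar curvature at which the peaks gather need only be strict, rather than non-degenerate.
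\end{abstract}

\maketitle

\section{Introduction and main result}\label{Sec1}

On a smooth closed Riemannian manifold $(M,g)$ of dimension $n\ge3$, consider the equation
\begin{equation}\label{Eq}
\Delta_gu+\eps u=u^{2^*-1},\quad u>0\quad\text{in }M,
\end{equation}
where $\Delta_g=-\operatorname{div}_g\nabla$, $2^*=\frac{2n}{n-2}$, and $\eps>0$. By the work of Struwe~\cite{Str}, solutions of bounded energy can only lose compactness by forming peaks. We look for families $(u_\eps)_\eps$ of solutions which \emph{blow up with $k$ peaks at a point $\xi_0$}, in the sense that $\max_Mu_\eps\to\infty$ and
\begin{equation}\label{Peaks}
u_\eps=\sum_{i=1}^k\bigg(\frac{\sqrt{n(n-2)}\,\mu_{i,\eps}}{\mu_{i,\eps}^2+d_g(\xi_{i,\eps},\cdot)^2}\bigg)^{\frac{n-2}2}+\oo(1)\quad\text{in }H^1(M)
\end{equation}
as $\eps\to0$, with $\mu_{i,\eps}\to0^+$ and $\xi_{i,\eps}\to\xi_0$ for every $i$.

\smallskip
Such clusters, with $k\ge2$, do not exist in dimension three (Li and Zhu~\cite{LiZhu}). For other potentials and in dimensions at least six, examples are due to Druet and Hebey~\cite{DruHeb} and Robert and V\'etois~\cite{RobVetJDG}, among others. The two remaining dimensions were settled by Thizy and V\'etois~\cite{ThiVet}, whose main theorem is the case of the following statement where $k>1$ and the minimum is non-degenerate.

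\begin{theorem}\label{Th}
Let $n\in\{4,5\}$, and suppose that the scalar curvature $\Scal_g$ has a strict local minimum at $\xi_0\in M$, with $\Scal_g(\xi_0)<0$. Then, for each integer $k\ge1$, Equation \eqref{Eq} has solutions $(u_\eps)_{\eps>0}$ which blow up with $k$ peaks at $\xi_0$ as $\eps\to0$.
\end{theorem}

Whether \eqref{Eq} has non-constant solutions for small $\eps$ is the Riemannian form of a question of Lin and Ni~\cite{LinNi}. The answer is negative when $n=3$ (Br\'ezis and Li~\cite{BreLi}) and when $\Scal_g>0$ (Druet~\cite{Dru}). Solutions with one peak were found by Thizy~\cite{Thi} for $n=4,5$, with no non-degeneracy assumption. For the Neumann problem in Euclidean domains, solutions made of a small constant and interior peaks go back to Rey and Wei~\cite{ReyWei} and Wei, Xu, and Yang~\cite{WeiXuYang}.

\smallskip
From~\cite{ThiVet} we keep the ansatz, namely a constant $z$ plus $k$ peaks, and the plan of finding a saddle point after a Lyapunov--Schmidt reduction. In~\cite{ThiVet} all the parameters are tuned to $\eps$, the energy is expanded up to the order where the Hessian of $\Scal_g$ appears, and the variables are then rescaled a second time. The $C^0$--estimates and $C^1$--estimates are proved separately, and each dimension has its own reduced energy and its own saddle geometry. Three observations remove most of this work.
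\begin{enumerate}
\item We tie the scale of the peaks to $z$, and we leave $z$ unrelated to $\eps$. In both dimensions, the reduced energy is then the energy of the constant $z$ minus a positive term of size $\oo(z^2)$, up to an additive constant. Such a function of $z$ has a positive maximum, and we never need to know where.
\item We only consider configurations in which every peak is $\OO(z)$ near the other ones. Each peak then sees the rest of the ansatz as a constant of size $z$, and the leading order of the energy is enough to conclude. The idea of letting the points range over a large set of configurations, whose boundary is excluded by comparing energies, is borrowed from the work of Kang and Wei~\cite{KanWei} on subcritical Schr\"odinger equations.
\item We compute only the derivative of the energy with respect to the scale of a peak. The energy itself follows by integration.
\end{enumerate}
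The method of~\cite{ThiVet} also gives the rates of the parameters in terms of $\eps$. These are not part of the theorem, and we do not derive them. Besides textbook facts, we use only the non-degeneracy of the standard bubble~\cite{BiaEgn,Rey} and the regularity of weak solutions~\cite{Tru}. In particular, we prove the reduction, which~\cite{ThiVet} takes from~\cite{RobVet}.

\smallskip
In Section~\ref{Sec2} we deduce Theorem~\ref{Th} from two propositions, which are proved in Sections~\ref{Sec3} and~\ref{Sec4}. Appendix~\ref{App} contains a proof in a few lines of the form of the critical point lemma of~\cite{ThiVet} that we need.

\section{Proof of Theorem~\ref{Th}}\label{Sec2}

We write $p:=2^*-1\in\{3,7/3\}$ and $\nu:=\frac{n-2}2\in\{1,3/2\}$. Since the constant $\eps^{1/(p-1)}$ solves \eqref{Eq}, we may assume that $\eps$ is small and that $M$ is connected. Integrals without a domain are over $M$ with respect to $dv_g$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the usual scalar product and norm of $H^1(M)$, and we set
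$$J(u):=\frac12\int\big(|\nabla u|^2+\eps u^2\big)-\frac1{p+1}\int u_+^{p+1}.$$
A non-zero critical point of $J$ is non-negative, as one sees by testing with its negative part. By~\cite{Tru} and the maximum principle, it is a smooth positive solution of \eqref{Eq}.

\smallskip
Let $B:=B(\xi_0,r_0)$, where $r_0$ is so small that $4r_0$ is less than the injectivity radius and $\Scal_g>\Scal_g(\xi_0)$ in $\overline B\setminus\{\xi_0\}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,3r_0]$ and to $0$ on $[4r_0,\infty)$. For $z\in(0,1)$, we define $\mu$, $\sigma$, and $\delta$, all functions of $z$ alone, by
$$\mu:=\begin{cases}z/|\ln z|&\text{if }n=4\\ z^2&\text{if }n=5,\end{cases}\qquad\sigma:=z\mu^\nu,\qquad\delta^{n-2}:=\mu^\nu/z.$$
Thus $(\sigma,\delta)=(z^2/|\ln z|,|\ln z|^{-1/2})$ if $n=4$, and $(\sigma,\delta)=(z^4,z^{2/3})$ if $n=5$. In both cases, as $z\to0$,
\begin{equation}\label{Scales}
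\delta\to0,\qquad\mu=\oo(\delta),\qquad\sigma=\oo(z^2),\qquad R:=\mu^\nu+z^p=\oo(\sqrt\sigma).
\end{equation}
For $\xi\in B^k$ and $t\in(0,\infty)^k$, we put $\mu_i:=t_i\mu$, $r_i:=d_g(\xi_i,\cdot)$, $d_{ij}:=d_g(\xi_i,\xi_j)$, and
$$w:=z+\sum_{i=1}^kW_i,\qquad W_i:=\chi(r_i)\bigg(\frac{\sqrt{n(n-2)}\,\mu_i}{\mu_i^2+r_i^2}\bigg)^\nu.$$
Given $T>0$ and a small $z_0>0$, the parameters range over the open set
$$\mathcal A:=\big\{(z,\xi,t)\in(0,z_0)\times B^k\times(0,T)^k:\ d_{ij}>\delta\ \ \forall i\ne j\big\}.$$
\emph{The symbols $\OO$ and $\oo$ refer to the limit $(\eps,z)\to(0,0)$, with no relation between $\eps$ and $z$, and are uniform in $(\xi,t)$ such that $(z,\xi,t)\in\mathcal A$.}

\smallskip
The first proposition, proved in Section~\ref{Sec3}, gives the energy of $w$.

\begin{proposition}\label{Pr1}
There are positive constants $c_0,\dotsc,c_3$, depending only on $n$, such that
\begin{align}
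\partial_{t_i}[J(w)]&=\sigma\,\big(\partial_{t_i}\Psi+\oo(1)\big)\qquad\text{for }1\le i\le k,\label{C1}\\
J(w)&=kc_0+J(z)+\sigma\,\big(\Psi+\oo(1)\big),\label{C0}
\end{align}
where
$$\Psi:=-\sum_i\big(c_1\Scal_g(\xi_i)t_i^2+c_2t_i^\nu\big)-c_3\sum_{i<j}(t_it_j)^\nu(\delta/d_{ij})^{n-2}.$$
\end{proposition}

The second one, proved in Section~\ref{Sec4}, is the reduction.

\begin{proposition}\label{Pr2}
If $\eps$ and $z_0$ are small, there is a $C^1$--map $\phi:\mathcal A\to H^1(M)$ with $\|\phi\|=\OO(R)$ such that the function $\mathcal J:=J(w+\phi)$ satisfies
\begin{equation}\label{Reduced}
\mathcal J=J(w)+\OO(R^2),\qquad t_i\partial_{t_i}\mathcal J=t_i\partial_{t_i}[J(w)]+\OO(R^2).
\end{equation}
At every critical point of $\mathcal J$ in $\mathcal A$, the function $w+\phi$ is a critical point of $J$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Th}]
We write $\Psi=\sum_if(t_i)-Q$, where
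\begin{gather*}
f(s):=c_1|\Scal_g(\xi_0)|s^2-c_2s^\nu,\\
Q:=c_1\sum_i\big(\Scal_g(\xi_i)-\Scal_g(\xi_0)\big)t_i^2+c_3\sum_{i<j}(t_it_j)^\nu(\delta/d_{ij})^{n-2}.
\end{gather*}
Since $\nu<2$, the function $f$ attains its minimum over $(0,\infty)$ at a point $t_0$ with $f(t_0)<0<f''(t_0)$. We set $T:=2t_0$, $\bar t:=(t_0,\dotsc,t_0)$, $A:=-kf(t_0)>0$, and
$$P(z,\xi):=Q(z,\xi,\bar t\,).$$
The function $P$ is continuous from $(0,1)\times\overline B^k$ to $[0,\infty]$.

Fix a small $\rho>0$, let $\Lambda\subset\R^k$ be the closed ball of center $\bar t$ and radius $\rho$, and let $\eta:=\rho^{3/2}$, so that $\rho^2\ll\eta\ll\rho$ and $\eta<A$. All the terms of $Q$ are non-negative monomials in $t$. Hence, if $\rho$ is small enough, independently of $z$, the inequality $P\le\eta$ forces $\xi\in B^k$ and $d_{ij}>\delta$, and we have $P/2\le Q\le2P$ and $|\nabla_tQ|\le CP$ for $t\in\Lambda$. Here and below, $C$ does not depend on $\rho$, $\eps$, or the parameters. By Taylor's formula for $f$, we obtain, when $P\le\eta$,
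\begin{align*}
&(t-\bar t\,)\cdot\nabla_t\Psi\ge\rho^2/C-C\rho\eta>0&&\text{for }t\in\partial\Lambda,\\
&A+P/2-C\rho^2\le-\Psi\le A+2P&&\text{for }t\in\Lambda.
\end{align*}
The function $J(z)=\Vol_g(M)\big(\frac\eps2z^2-\frac1{p+1}z^{p+1}\big)$ has a unique positive zero $z_\eps$, and $z_\eps\to0$ as $\eps\to0$. Let $F:=\mathcal J-kc_0$. Since $R^2=\oo(\sigma)$, Propositions~\ref{Pr1} and~\ref{Pr2} show that for small $\eps$, whenever $0<z<z_\eps$ and $P\le\eta$,
\begin{align}
&(t-\bar t\,)\cdot\nabla_tF>0&&\text{for }t\in\partial\Lambda,\label{Out}\\
&A+\frac P2-\frac\eta8<\frac{J(z)-F}{\sigma}<A+2P+\frac\eta8&&\text{for }t\in\Lambda.\label{Level}
\end{align}

Now consider
$$h(z):=J(z)-(A+\eta/4)\,\sigma(z).$$
This function tends to $0$ as $z\to0$, is positive for small $z$ because $\sigma=\oo(z^2)$, and is negative at $z_\eps$. It therefore attains its maximum $c>0$ over $(0,z_\eps)$ at some point $\bar z$. Identifying $B$ with a Euclidean ball, we apply Lemma~\ref{Saddle} to $F$, at the level $c$, with
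$$\Omega:=\big\{(z,\xi)\in(0,z_\eps)\times B^k:\ J(z)>c\ \text{ and }\ P(z,\xi)<\eta\big\}.$$
The set $\overline\Omega\times\Lambda$ is a compact subset of $\mathcal A$, and \eqref{Out} is Condition~(i). At a point of $\partial\Omega$, either $J(z)=c$ or $P=\eta$. By \eqref{Level}, we have $F<J(z)=c$ in the first case and $F<h(z)\le c$ in the second, which is Condition~(ii). Finally, fix a $k$--tuple $\bar\xi$ of distinct points, independent of $\eps$ and so close to $\xi_0$ that the first sum in $P$ is less than $\eta/32$. Since $\delta\to0$, we have $P(\bar z,\bar\xi)<\eta/16$ for small $\eps$. As $J(\bar z)>h(\bar z)=c$, the point $(\bar z,\bar\xi)$ lies in $\Omega$, and \eqref{Level} gives $F(\bar z,\bar\xi,\cdot)>h(\bar z)=c$ in $\Lambda$. This is Condition~(iii).

Thus, for every small $\rho$, there is $\eps_\rho>0$ such that for all $\eps<\eps_\rho$, the function $\mathcal J$ has a critical point in $\mathcal A$ with $z<z_\eps$ and $P\le\rho^{3/2}$. We let $\rho$ tend to $0$ with $\eps$, slowly enough that $\eps<\eps_\rho$, and we let $u_\eps:=w+\phi$ be the corresponding critical point of $J$. Then $z$, $\mu_i$, and $\|\phi\|$ tend to $0$. Moreover $P\to0$, so that $\Scal_g(\xi_i)\to\Scal_g(\xi_0)$ and hence $\xi_i\to\xi_0$. Removing the cutoff changes $W_i$ by $\OO(\mu^\nu)$ in $H^1(M)$, and \eqref{Peaks} follows. In particular, $u_\eps$ tends to $0$ in $L^2(M)$ but stays away from $0$ in $L^{2^*}(M)$. Hence $u_\eps$ solves \eqref{Eq} and $\max_Mu_\eps\to\infty$.
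\end{proof}

\section{Proof of the energy estimates}\label{Sec3}

In this section we estimate the error of the ansatz and prove Proposition~\ref{Pr1}. We identify $J'$ and $J''$ with the gradient and the Hessian operator of $J$ in $H^1(M)$. Let $U(y):=\big(\sqrt{n(n-2)}/(1+|y|^2)\big)^\nu$, so that $\Delta U=U^p$ in $\R^n$, with the same sign convention as for $\Delta_g$. We set
$$Z_i:=\mu_i\partial_{\mu_i}W_i,\qquad E_i:=(\Delta_g+\eps)W_i-W_i^p,\qquad N:=w^p-\sum_jW_j^p,$$
so that for all $\psi\in H^1(M)$,
\begin{equation}\label{Gradient}
\langle J'(w),\psi\rangle=\int\Big(\eps z+\sum_jE_j-N\Big)\psi.
\end{equation}
All these functions will be compared with $\theta_i:=\mu_i^\nu(\mu_i+r_i)^{2-n}$. Let $q:=\frac{2n}{n+2}$ be the conjugate exponent of $2^*$. Since $n<6$, we have $(n-2)q<n<4q$, and therefore
\begin{equation}\label{Theta}
\|\theta_i\|_{L^q}+\|\theta_i^{p-1}\|_{L^q}=\OO(\mu_i^\nu).
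\end{equation}
The same bound follows in $L^1(M)$.

\smallskip
We first describe $E_i$. In normal coordinates $r\omega$ at $\xi_i$, with $r<3r_0$, $|\omega|=1$, and $s:=r/\mu_i$, we have
\begin{gather}
r\partial_rW_i=-\frac{2\nu s^2}{s^2+1}W_i,\qquad Z_i=\nu\,\frac{s^2-1}{s^2+1}W_i,\label{Radial}\\
\begin{aligned}E_i&=\eps W_i-\big(\partial_r\ln\sqrt{\det g}\big)\,\partial_rW_i\\&=\eps W_i+\big(\tfrac13\Ric_{\xi_i}(\omega,\omega)+\OO(r)\big)\,r\partial_rW_i.\end{aligned}\label{Ricci}
\end{gather}
The function $\mu_i\partial_{\mu_i}E_i$ is given by \eqref{Ricci} with $Z_i$ in place of $W_i$. Where $r_i\ge3r_0$, all these functions are $\OO(\mu_i^\nu)$. Hence
\begin{equation}\label{Pointwise}
W_i+|Z_i|+|E_i|+|\mu_i\partial_{\mu_i}E_i|=\OO(\theta_i)\quad\text{in }M.
\end{equation}

To describe $N$, we partition $M$ into measurable sets $M_1,\dotsc,M_k$ such that $r_i=\min_jr_j$ in $M_i$. Outside $M_i$ we have $r_i>\delta/2$. By the definition of $\delta$, this gives
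\begin{equation}\label{Far}
\theta_i=\OO(t_i^\nu z)\quad\text{in }M\setminus M_i.
\end{equation}
In particular, $w-W_i=\OO(z)$ in $M_i$. Since $p>2$, Taylor's formula yields
\begin{align}
N&=\OO\big(z\theta_i^{p-1}+z^p\big)&&\text{in }M_i,\label{N1}\\
N&=pW_i^{p-1}(w-W_i)+\OO\big(z^2\theta_i^{p-2}+z^p\big)&&\text{in }M_i.\label{N2}
\end{align}

\begin{lemma}\label{Error}
We have $\|J''(w)Z_i\|=\OO(R)$, and $\langle J'(w),\psi\rangle=\OO(R\|\psi\|)$ for all $\psi\in H^1(M)$ such that $\int\psi=0$.
\end{lemma}

\begin{proof}
By \eqref{Theta}, \eqref{Pointwise}, and \eqref{N1}, the functions $E_j$, $\mu_j\partial_{\mu_j}E_j$, and $N$ are $\OO(R)$ in $L^q(M)$. The second claim then follows from \eqref{Gradient} and Sobolev's inequality. For the first one, we write
$$\big(\Delta_g+\eps-pw^{p-1}\big)Z_i=\mu_i\partial_{\mu_i}E_i-p\big(w^{p-1}-W_i^{p-1}\big)Z_i.$$
The last term is $\OO(N)$, because $|Z_i|\le\nu W_i$ and
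$$N=zw^{p-1}+\sum_j\big(w^{p-1}-W_j^{p-1}\big)W_j$$
is a sum of non-negative terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr1}]
We have $t_i\partial_{t_i}[J(w)]=\langle J'(w),Z_i\rangle$. We compute this number from \eqref{Gradient}, up to errors $\oo(z\mu_i^\nu)=\oo(\sigma t_i^\nu)$.

First, $\eps z\int Z_i=\OO(\eps z\mu_i^\nu)$ is such an error. So is $\int E_jZ_i$ for $j\ne i$. Indeed, $\max(r_i,r_j)>\delta/2$ gives $(r_ir_j)^{2-n}\le C\delta^{3-n}(r_i^{1-n}+r_j^{1-n})$, and so
$$\int\theta_i\theta_j=\OO\big(\mu_i^\nu\mu^\nu\delta^{3-n}\big)=\OO(\delta z\mu_i^\nu).$$

The term $\int E_iZ_i$ is treated as in Aubin's test function computation~\cite{Aub}. Let $\ell_i:=|\ln\mu_i|$ if $n=4$ and $\ell_i:=1$ if $n=5$, so that $\int(\eps+r_i)\theta_i^2=\oo(\mu_i^2\ell_i)$. The average of $\Ric_{\xi_i}(\omega,\omega)$ over the unit sphere is $\Scal_g(\xi_i)/n$. Hence \eqref{Radial} and \eqref{Ricci} give
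$$\int E_iZ_i=-\kappa_n\Scal_g(\xi_i)\,\mu_i^2\int_0^{3r_0/\mu_i}\frac{s^{n+1}(s^2-1)}{(s^2+1)^n}\,ds+\oo(\mu_i^2\ell_i),$$
where $\kappa_n:=2\nu^2U(0)^2\Vol(\mathbb S^{n-1})/(3n)$. If $n=4$, the last integral is $\ell_i+\OO(1)$. If $n=5$, changing $s$ into $1/s$ on $(0,1)$ shows that it tends to $\int_1^\infty(s^6-1)(s^2-1)(s^2+1)^{-5}ds>0$. Moreover, $\mu$ was chosen so that $\mu_i^2\ell_i=\sigma(t_i^2+\oo(t_i^\nu))$: for $n=5$ we have $\mu_i^2=\sigma t_i^2$, and for $n=4$ we have
$$\mu_i^2\ell_i=\sigma t_i^2\Big(1+\frac{\ln|\ln z|-\ln t_i}{|\ln z|}\Big),$$
where $t_i\ln t_i$ is bounded. Therefore, for some $c_1=c_1(n)>0$,
\begin{equation}\label{Self}
\int E_iZ_i=\sigma\big(-2c_1\Scal_g(\xi_i)t_i^2+\oo(t_i^\nu)\big).
\end{equation}

It remains to compute $\int NZ_i$. By \eqref{Theta}, \eqref{Far}, and \eqref{N1}, each set $M_j$ with $j\ne i$ contributes at most
$$C\int_{M_j}\big(z\theta_j^{p-1}+z^p\big)\theta_i\,dv_g=\OO\big(t_i^\nu z^2\mu^\nu+z^p\mu_i^\nu\big)=\OO(z^2\mu_i^\nu).$$
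In $M_i$, the remainder in \eqref{N2} also contributes $\OO(z^2\mu_i^\nu)$, by \eqref{Theta}. In the main term, we substitute $x=\exp_{\xi_i}(\mu_iy)$. Since $\mu=\oo(\delta)$, the domain of integration exhausts $\R^n$, and locally uniformly in $y$,
$$\frac{w-W_i}z=\beta_i+\oo(1),\quad\text{where}\quad\beta_i:=1+U(0)\sum_{j\ne i}t_j^\nu(\delta/d_{ij})^{n-2}.$$
The quotient on the left is bounded in $M_i$, and $U^p$ is integrable. With $V_0:=-\nu U-y\cdot\nabla U$, dominated convergence gives
\begin{equation}\label{Inter}
\int NZ_i=z\mu_i^\nu\Big(\beta_i\int_{\R^n}pU^{p-1}V_0\,dy+\oo(1)\Big)=\sigma t_i^\nu\big(\nu c_2\beta_i+\oo(1)\big).
\end{equation}
Here $c_2:=\int_{\R^n}U^pdy$, and we integrated by parts and used $n-\nu p=\nu$. Subtracting \eqref{Inter} from \eqref{Self}, dividing by $t_i$, and recalling that $\nu\ge1$, we obtain \eqref{C1} with $c_3:=U(0)c_2$.

Finally, fix $(\eps,z,\xi)$ and let $t\to0$. Each $W_i$ tends to $0$ in $L^p(M)$ and in $C^1_{\rm loc}(M\setminus\{\xi_i\})$, while $\int|\nabla W_i|^2$ and $\int W_i^{2^*}$ both tend to $\int_{\R^n}U^{2^*}dy=:nc_0$. The points $\xi_i$ being distinct, it follows that $J(w)\to kc_0+J(z)$. Since \eqref{C1} is uniform in $t\in(0,T)^k$, we may integrate it along the segment from $0$ to $t$, and this gives \eqref{C0}.
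\end{proof}

\section{Proof of the finite-dimensional reduction}\label{Sec4}

This section contains the proof of Proposition~\ref{Pr2}. The construction of $\phi$ is the classical one (see for instance~\cite{Rey,RobVet}).

\begin{proof}[Proof of Proposition~\ref{Pr2}]
We use $(z,\xi,\mu_1,\dotsc,\mu_k)$ as coordinates on $\mathcal A$, and we fix a smooth orthonormal frame $(e_1,\dotsc,e_n)$ on $\overline B$. The letters $D$ and $D'$ stand for any of the following vector fields, which form a frame of $\mathcal A$: the field $\partial_z$, the fields $D_{i,0}:=\mu_i\partial_{\mu_i}=t_i\partial_{t_i}$, and the derivatives $D_{i,l}$ with respect to $\xi_i$ in the direction $\mu_ie_l$, for $1\le l\le n$. The functions $Dw$ are thus $1$ and $Z_{i,l}:=D_{i,l}W_i$, with $Z_{i,0}=Z_i$. Let $K$ be their span, and let $\Pi$ and $\Pi^\perp$ be the orthogonal projections of $H^1(M)$ onto $K$ and $K^\perp$. The elements of $K^\perp$ have mean zero.

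\smallskip\noindent
{\it Step 1: rescaling.} The function $r_i^2$ is smooth in $(\xi_i,x)$ on the support of $W_i$, and its first derivatives are $\OO(r_i)$. Hence each of the functions $Y=W_i$, $DW_i$, $DD'W_i$ satisfies $|Y|+|\nabla Y|\le C\theta_i/(\mu_i+r_i)$. It follows that $w$, $Dw$, and $DD'w$ are bounded in $H^1(M)$, and that for $L\ge1$,
\begin{equation}\label{Tail}
\int_{\{r_i>L\mu_i\}}\big(|\nabla Z_{i,l}|^2+Z_{i,l}^2+W_i^{2^*}\big)\,dv_g\le CL^{2-n}.
\end{equation}
Consider a sequence of parameters with $(\eps,z)\to(0,0)$, and a bounded sequence of functions $\psi\in H^1(M)$. Along a subsequence, the functions $\mu_i^\nu\psi(\exp_{\xi_i}(\mu_iy))$ converge, weakly in $H^1_{\rm loc}(\R^n)$ and strongly in $L^2_{\rm loc}(\R^n)$, to a limit $\psi_i$ in $\dot H^1:=\{V\in L^{2^*}(\R^n):\nabla V\in L^2(\R^n)\}$. By \eqref{Tail} and H\"older's inequality,
\begin{equation}\label{Limits}
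\langle\psi,Z_{i,l}\rangle\to\int_{\R^n}\nabla\psi_i\cdot\nabla V_l\,dy,\qquad\int W_i^{p-1}\psi^2\to\int_{\R^n}U^{p-1}\psi_i^2\,dy,
\end{equation}
where $V_0=-\nu U-y\cdot\nabla U$ and $V_l:=-\partial_lU$ are the rescalings of $Z_{i,0}$ and $Z_{i,l}$. By \eqref{Far}, we have $\psi_i=U$ when $\psi=w$, and $\psi_i=0$ when $\psi=1$ or $\psi=Z_{j,l}$ with $j\ne i$. In particular, the Gram matrix of the functions $Dw$ converges to a fixed positive definite matrix.

\smallskip\noindent
{\it Step 2: the linear problem.} We claim that the self-adjoint operator $\mathcal L:=\Pi^\perp J''(w)$ of $K^\perp$ has a uniformly bounded inverse for small $\eps$ and $z$. We use the theorem of Rey~\cite{Rey} and Bianchi and Egnell~\cite{BiaEgn}: the solutions $V\in\dot H^1$ of $\Delta V=pU^{p-1}V$ form the space $\mathcal V$ spanned by $V_0,\dotsc,V_n$.

If the claim fails, then along some sequence as in Step~1, there are $\psi\in K^\perp$ and $\zeta\in K$ such that $\|\psi\|=1$ and $J''(w)\psi-\zeta\to0$. The coordinates of $\zeta$ in the basis $(Dw)$ are bounded, so its rescaled limits $\zeta_i$ belong to $\mathcal V$. Testing against rescaled functions of $C^\infty_c(\R^n)$, we find
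$$\Delta\psi_i-pU^{p-1}\psi_i=\Delta\zeta_i\quad\text{in }\R^n.$$
Testing this equation against $\zeta_i\in\mathcal V$ gives $\zeta_i=0$. Thus $\psi_i\in\mathcal V$, and the first limit in \eqref{Limits} gives $\psi_i=0$. The second one then gives $\int w^{p-1}\psi^2\to0$. Since $\langle J''(w)\psi,\psi\rangle\to0$, we get $\int|\nabla\psi|^2\to0$. As $\psi$ has mean zero and norm one, this contradicts Poincar\'e's inequality.

\smallskip\noindent
{\it Step 3: the map $\phi$.} Since $p>2$, the map $J''$ is Lipschitz on bounded sets, uniformly in $\eps$. By Lemma~\ref{Error}, $\|\Pi^\perp J'(w)\|=\OO(R)$. Therefore
$$\phi\longmapsto\phi-\mathcal L^{-1}\Pi^\perp J'(w+\phi)$$
is a $\frac12$--contraction of a ball of $K^\perp$ of center $0$ and small fixed radius, and its fixed point $\phi$ satisfies
$$\phi\in K^\perp,\qquad J'(w+\phi)\in K,\qquad\|\phi\|=\OO(R).$$
It is of class $C^1$ in the parameters, by the implicit function theorem applied to the equation $\Pi\phi+\Pi^\perp J'(w+\phi)=0$ in $H^1(M)$.

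\smallskip\noindent
{\it Step 4: the reduced function.} Differentiating $\langle\phi,D'w\rangle=0$, we get $\langle D\phi,D'w\rangle=-\langle\phi,DD'w\rangle$. This is $\OO(R)$, and it vanishes when $D'w=1$. Hence $\Pi D\phi$ has norm $\OO(R)$ and mean zero. Since $J'(w+\phi)\in K$, we have
\begin{equation}\label{Chain}
D\mathcal J=\langle J'(w+\phi),Dw+\Pi D\phi\rangle.
\end{equation}
By Step~1, the vectors $Dw+\Pi D\phi$ form a basis of $K$ when $z$ is small. So $J'(w+\phi)=0$ at every critical point of $\mathcal J$. Finally, Taylor's formula and \eqref{Chain} with $D=t_i\partial_{t_i}$ give
\begin{align*}
\mathcal J-J(w)&=\langle J'(w),\phi\rangle+\OO(R^2),\\
D\mathcal J-D[J(w)]&=\langle J''(w)Z_i,\phi\rangle+\langle J'(w),\Pi D\phi\rangle+\OO(R^2).
\end{align*}
The three scalar products are $\OO(R^2)$ by Lemma~\ref{Error}, which proves \eqref{Reduced}.
\end{proof}

\appendix

\section{A saddle point lemma}\label{App}

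The following is a version for $C^1$--functions of Lemma~A.1 of~\cite{ThiVet}, which extends an argument of Chen, Wei, and Yan~\cite{ChenWeiYan}. We replace the min-max proof of~\cite{ThiVet} by a retraction argument in the manner of Wa\.zewski~\cite{Waz}.

\begin{lemma}\label{Saddle}
Let $\Omega\subset\R^m$ be open and bounded, $\Lambda\subset\R^k$ be a closed ball of center $\bar t$, and $c\in\R$. Let $F(x,t)$ be of class $C^1$ near $\overline\Omega\times\Lambda$, and suppose that
\begin{enumerate}
\item[(i)] $(t-\bar t\,)\cdot\nabla_tF>0$ on $\overline\Omega\times\partial\Lambda$,
\item[(ii)] $F<c$ on $\partial\Omega\times\Lambda$,
\item[(iii)] $F>c$ on $\{\bar x\}\times\Lambda$ for some $\bar x\in\Omega$.
\end{enumerate}
Then $\nabla F$ vanishes somewhere in $\overline\Omega\times\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. Approximating $-\nabla F$ uniformly, we find a smooth, compactly supported vector field $X$ and $\kappa>0$ such that $X\cdot\nabla F\le-\kappa$ near $\overline\Omega\times\Lambda$ and, by~(i), $X$ points strictly into $\Lambda$ along $\overline\Omega\times\partial\Lambda$. For $x\in\overline\Omega$, follow the trajectory of $X$ from $(x,\bar t\,)$. As long as $F>c$, it remains in $\Omega\times\Lambda$, by~(ii) and the choice of $X$. Since $F$ is bounded there and decreases at rate at least $\kappa$, there is a first time $\tau(x)\ge0$ at which $F\le c$. Since $F$ is strictly decreasing along the trajectory up to and slightly beyond that time, $\tau$ is continuous.

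Let $G(x)\in\overline\Omega$ be the first component of the point reached at time $\tau(x)$. The map $G$ is continuous, is the identity on $\partial\Omega$ by~(ii), and omits $\bar x$ by~(iii). This is impossible, since the Brouwer degree $\deg(G,\Omega,\bar x)$ equals $1$.
\end{proof}

\end{document}
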